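\documentclass{article}
\usepackage[hmargin=2.5cm,vmargin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\T}{\mathcal T}
\newcommand{\M}{\mathcal M}
\newcommand{\PM}{\mathcal P}
\newcommand{\Ev}{\mathcal R}
\newcommand{\A}{\mathcal A}
\newcommand{\TC}{\mathsf T}
\newcommand{\Op}[1]{\mathbf{#1}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\mint}[2]{\langle #1,#2\rangle}

\begin{document}
\title{A L\'evy--Khintchine classification of self-similar populations\\ and of their coalescents}
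\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Siri-J\'egousse and Wences extended the Lamperti transformation to measure-valued processes and built a four-parameter family of self-similar populations dual to $\Lambda$-coalescents. They asked which other self-similar populations exist, and whether their genealogies require more than $\Xi$-coalescents. We answer both questions for lumpable populations, those in which every finite grouping of the types evolves autonomously. These are exactly the populations with a genealogy that does not depend on the types. For every real index and every infinite compact type space, we parametrize them bijectively by a L\'evy--Khintchine formula. After the Lamperti time change, the genealogy is always a $\Xi$-coalescent with parent-independent mutation or immigration, coupled with a L\'evy process. No exchangeability, Feller property or strong Markov property is assumed. We give a lookdown construction and a duality that holds in the original time scale. The classification fails if the type space is finite, or if autonomy is required only for a bounded number of groups.
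\end{abstract}

\section{Introduction and main results}

Let a population be encoded by a finite measure $\mu_t$ on a compact space $\T$ of types, and write $\norm{\mu_t}=\mu_t(\T)$ for its size. When $(\mu_t)$ is a $\beta$-stable branching process, the frequencies $\mu_t/\norm{\mu_t}$, read on the clock $\int_0^t\norm{\mu_v}^{1-\beta}dv$, form a Beta Fleming--Viot process \cite{Perkins,les7}. Siri-J\'egousse and Wences \cite{SW} traced this phenomenon to self-similarity. Their main theorem extends the Lamperti transformation \cite{Lamperti,ACGZ} to locally compact cones in normed spaces: a standard self-similar Markov process is a time change of a Markov additive process (MAP). A version of it was found independently in \cite{KMR}. For $\alpha\ge0$, they then constructed a self-similar population with generator
\begin{multline}\label{eq:SW}
\frac1{\norm\mu^{\alpha}}\int_\T\mu(da)\bigg[\kappa F'(\mu;a)+\frac{\sigma^2}2\norm\mu F''(\mu;a,a)\\
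+\frac1{\norm\mu}\int_{(0,1)}\frac{\Lambda(d\zeta)}{\zeta^2}\Big\{F\Big(\mu+\frac{\norm\mu\zeta}{1-\zeta}\delta_a\Big)-F(\mu)-\norm\mu\,|\log(1-\zeta)|1_{\{\zeta<1/2\}}F'(\mu;a)\Big\}\bigg].
\end{multline}
Its MAP consists of a $(\Lambda+\sigma^2\delta_0)$-Fleming--Viot process and a L\'evy process without negative jumps, built from the same $\sigma$ and $\Lambda$.

Lamperti's original theorem lists all positive self-similar Markov processes, because L\'evy processes have a L\'evy--Khintchine formula. For measure-valued processes the MAP is not identified, and \eqref{eq:SW} is only a family of examples. The authors of \cite{SW} ask for a description of the remaining processes, and whether genealogies beyond the $\Xi$-coalescents of \cite{Schweinsberg,MS} are needed. They also conjecture two extensions of \eqref{eq:SW} and leave the lookdown construction open.

Some restriction is unavoidable in the first question. Any Markov dynamics for the frequencies, run at speed $\norm\mu^{-\alpha}$ with constant size, is self-similar. We impose the restriction that is forced by the existence of a genealogy independent of the types, and under it we give the complete list.

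Unless otherwise stated, $\T$ is an infinite compact metric space. Let $\M$ and $\PM$ be the finite measures and the probability measures on $\T$, with the weak topology. Put $E=\M\setminus\{0\}$. We write its elements as $e^z\rho$, with $(z,\rho)\in\R\times\PM$.

\begin{definition}[Self-similar population]
A \emph{population} is a time-homogeneous Markov family $(\P_\mu)_{\mu\in E}$ whose paths are c\`adl\`ag in $E$ before a lifetime $\tau\le\infty$, and equal to an isolated cemetery point $\partial$ from $\tau$ on. It is \emph{self-similar with index} $\alpha\in\R$ ($\alpha$-SS) if, for all $a>0$, the process $(a\mu_{a^{-\alpha}t})_{t\ge0}$ under $\P_\mu$ has law $\P_{a\mu}$. As in \cite{SW}, a $0$-SS population is called \emph{scalar multiplicative homogeneous} (SMH).
\end{definition}

The point $\partial$ stands for both extinction and explosion, and functions on $E$ are set to $0$ there. Only the simple Markov property is required.

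\begin{definition}[Lumpability]
For a finite Borel partition $\A=(A_1,\dots,A_k)$ of $\T$, write $\mu(\A)=(\mu(A_i))_{i\le k}$ and $\partial(\A)=\partial$. A population is \emph{lumpable} if, for all $\A$ and $t$, the law of $\mu_t(\A)$ under $\P_\mu$ depends on $\mu$ only through $\mu(\A)$.
\end{definition}

For the Fleming--Viot diffusion with parent-independent mutation this is the familiar partition property (see e.g.\ \cite{DF}). The lumped dynamics may depend on $\A$, so no symmetry between types is postulated.

For $h:\R\to\mathbb C$ and $\phi:\T^n\to\mathbb C$ put
\[
F_{h,\phi}(e^z\rho)=h(z)\mint{\phi}{\rho^{\otimes n}}.
\]
A \emph{marked partition} $\pi$ of $[n]$ is a partition in which some blocks carry a mark in $\T$. Give each marked block its mark as a type, and give the other blocks independent types with law $\rho$. We denote by $\phi_\pi(\rho)$ the expectation of $\phi$ at the resulting vector of $n$ types.

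\begin{definition}[Type-blind genealogy]
A population has a \emph{type-blind genealogy} if for all $z,t,n$ there is a sub-probability measure $\Gamma$ such that
\begin{equation}\label{eq:blind}
\E_{e^z\rho}[F_{h,\phi}(\mu_t)]=\int h(y)\,\phi_\pi(\rho)\,\Gamma(dy,d\pi)
\end{equation}
for all $\rho\in\PM$ and all bounded Borel $h$ and $\phi$.
\end{definition}

Nothing is assumed here about the law of $\pi$, or about its dynamics in $t$.

We now describe the parameters. A \emph{reproduction event} is a triple $r=(y,\eta,s)$, where $y\in\R$, $\eta\in\M$, $s=(s_1\ge s_2\ge\dots\ge0)$, and $s_0:=1-\norm\eta-\sum_{i\ge1}s_i\ge0$. It multiplies the size by $e^y$ and replaces the frequencies $\rho$ by
\[
\Theta_r\rho=\eta+s_0\rho+\sum_{i\ge1}s_i\delta_{U_i},\qquad U_1,U_2,\dots\text{ i.i.d.\ with law }\rho .
\]
Thus $\eta$ describes newcomers and the $s_i$ are the sizes of new families. Let $\Ev$ be the set of events, let $o=(0,0,0)$, and put
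\[
p_k=\sum_{i\ge1}s_i^k\quad(k\ge2),\qquad w(r)=1\wedge y^2+\norm\eta+p_2,\qquad\chi(y)=(y\wedge1)\vee(-1).
\]
We call \emph{characteristics} a tuple $(q,b,\sigma,c,\theta,N)$ with $q,\sigma,c\ge0$, $b\in\R$, $\theta\in\M$, and $N$ a measure on $\Ev\setminus\{o\}$ such that $\int w\,dN<\infty$. For $x\in\T^n$, let $x[j\leftarrow a]$ be $x$ with its $j$-th coordinate replaced by $a$, and set
\[
\Op C\phi(x)=\sum_{i<j}\big\{\phi(x[j\leftarrow x_i])-\phi(x)\big\},\qquad
\Op M_\theta\phi(x)=\sum_{j}\int\theta(da)\big\{\phi(x[j\leftarrow a])-\phi(x)\big\}.
\]
On $D=\{F_{h,\phi}:h\in C_c^\infty(\R),\ n\ge1,\ \phi\in C(\T^n)\}$ define
\begin{multline}\label{eq:G}
\Op GF_{h,\phi}(e^z\rho)=\Big(-qh+bh'+\frac{\sigma^2}2h''\Big)(z)\,\mint\phi{\rho^{\otimes n}}+h(z)\,\mint{c\,\Op C\phi+\Op M_\theta\phi}{\rho^{\otimes n}}\\
+\int N(dr)\Big\{\E\big[F_{h,\phi}(e^{z+y}\Theta_r\rho)\big]-F_{h,\phi}(e^z\rho)-\chi(y)h'(z)\mint\phi{\rho^{\otimes n}}\Big\}.
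\end{multline}
We will see that the martingale problem for $(\Op G,D)$ is well posed and defines a Feller process. Finally, the Lamperti time change of index $\beta\in\R$ acts on a path with lifetime $\tau$ by
\begin{equation}\label{eq:TC}
(\TC_\beta\mu)_t=\mu_{\gamma_t},\qquad\gamma_t=\inf\Big\{v:\int_0^{v\wedge\tau}\norm{\mu_{v'}}^\beta dv'>t\Big\},
\end{equation}
with $\inf\emptyset=\infty$ and $\mu_\infty=\partial$.

\begin{theorem}\label{th:main}
Let $\alpha\in\R$. For an $\alpha$-SS population $\mu$ the following are equivalent.
\begin{enumerate}
\item[(i)] It is lumpable.
\item[(ii)] It has a type-blind genealogy.
\item[(iii)] It has the law of $\TC_\alpha\nu$, where $\nu$ is the Feller process with generator \eqref{eq:G} for some characteristics.
\end{enumerate}
The characteristics are unique, and every tuple of characteristics arises from such a population.
\end{theorem}

Informally, the lumpable $\alpha$-SS populations are exactly those with generator $\norm\mu^{-\alpha}\Op G$. In the time scale of $\nu$, the logarithm of the size is a L\'evy process killed at rate $q$. Ancestral lineages follow the $\Xi$-coalescent with
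\begin{equation}\label{eq:Xi}
\Xi(ds)=c\,\delta_0(ds)+p_2(s)\,N(\{r:s(r)\in ds\}),
\end{equation}
until they are stopped by a mutation or an immigration event. So no new genealogical model is needed in this class. Every killed L\'evy process can be paired with every $\Xi$, and $N$ describes all the ways of coupling them.

Section \ref{sec:results} adds the following.
\begin{itemize}
\item All these populations have a lookdown construction. They also satisfy a duality relation, both in the time scale of $\nu$ and in the original one (Theorems \ref{th:construction} and \ref{th:duality}).
\item Lumpability is automatic for self-similar Feller populations that are invariant under relabelling of the types (Corollary \ref{cor:neutral}).
\item The first conjectured extension of \cite{SW} holds. The second holds exactly under an integrability condition that is stronger than the one proposed there (Remark \ref{rem:conj}).
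\item One cannot bound the number of classes in $\A$, nor take $\T$ finite (Proposition \ref{prop:sharp}).
\end{itemize}
We do not classify non-lumpable populations, such as those with selection or parent-dependent mutation. As in \cite{SW}, the population is not continued after extinction.

The closest earlier classification is that of Bertoin and Le Gall \cite{BLG}, who identified flows of bridges with exchangeable coalescents, building on the representation theorems of Kingman \cite{Kingman} and Kallenberg \cite{Kallenberg73}. Foucart \cite{Foucart} added immigration of one distinguished type. In these works the size is constant and exchangeability is a hypothesis. Our main tool, Theorem \ref{th:kernel}, derives the paintbox structure from lumpability alone. Our particle system adapts the lookdown constructions of Donnelly and Kurtz \cite{DK96,DK99}, which were developed for $\Xi$-Fleming--Viot processes in \cite{BBMST,GCOSJ}. Kern and Wiederhold \cite{KW} use a lookdown construction for a $\Lambda$-type model with varying size, in which the offspring masses do not scale with the population.

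\medskip\noindent{\bf Structure of the manuscript:}
Section \ref{sec:prelim} introduces the operators attached to an event and the dual process. Section \ref{sec:lamperti} describes lumpable kernels and shows that the Lamperti transformation preserves lumpability. Section \ref{sec:results} states the construction, duality and identification theorems, and deduces Theorem \ref{th:main} and its consequences. These three theorems are proved in Sections \ref{sec:construction}, \ref{sec:duality} and \ref{sec:identification}.

\medskip\noindent{\bf Notation:}
$[n]=\{1,\dots,n\}$ and $\mint\phi\mu=\int\phi\,d\mu$. The space $C(\T^n)$ consists of complex functions and carries the supremum norm. Constants $C_n$ depend only on $n$. We write $F^u_\phi$ for $F_{h,\phi}$ with $h(z)=e^{iuz}$. By the Stone--Weierstrass theorem and Fourier inversion, the functions $F_\phi^u$ determine finite measures on $E\cong\R\times\PM$. They also determine weak limits of sequences whose first marginals are tight.

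\section{Preliminary objects of study}\label{sec:prelim}

\subsection{Reproduction events}

Give $\eta$ the weak topology and $s$ the product topology. Then $\Ev$ is the product of $\R$ and a compact metrizable space. The functions $p_k$ are continuous because $s_i\le1/i$. Hence $w$ is bounded and continuous, and it vanishes only at $o$.

The \emph{labels} of an event $r$ are i.i.d.\ variables $V=(V_j)_{j\ge1}$ in $\T\sqcup\{0,1,2,\dots\}$ with law $\eta+\sum_{i\ge0}s_i\delta_i$. We write $\P_r$ for the law of $V$. For $x\in\T^n$ or $x\in\T^{\mathbb N}$, define $x^V$ by
\[
x^V_j=\begin{cases}V_j&\text{if }V_j\in\T,\\ x_j&\text{if }V_j=0,\\ x_{\min\{l:V_l=V_j\}}&\text{if }V_j\in\{1,2,\dots\},\end{cases}
\]
and put $\Op S_r\phi(x)=\E_r[\phi(x^V)]$.

\begin{lemma}\label{le:S}
Let $\phi\in C(\T^n)$.
\begin{enumerate}
\item[(a)] $\E\mint\phi{(\Theta_r\rho)^{\otimes n}}=\mint{\Op S_r\phi}{\rho^{\otimes n}}$. This also holds for bounded Borel $\phi$.
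\item[(b)] The map $r\mapsto\Op S_r\phi$ is continuous from $\Ev$ to $C(\T^n)$.
\item[(c)] We have $\norm{\Op S_r\phi-\phi}\le C_n\norm\phi(\norm\eta+p_2)$ and
\[
\norm{\Op S_r\phi-\phi-\Op M_\eta\phi-p_2\Op C\phi}\le C_n\norm\phi(\norm\eta+s_1)(\norm\eta+p_2).
\]
\item[(d)] The adjoints of $\Op S_r$, $\Op C$ and $\Op M_\eta$ map symmetric complex measures on $\T^n$ to symmetric measures.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Sample $n$ points from $\Theta_r\rho$, and let $V_j$ record which summand of $\Theta_r\rho$ produces the $j$-th point. The sample has the law of $x^V$ with $x\sim\rho^{\otimes n}$.

(b) Decompose according to $J=\{j\le n:V_j\in\T\}$ and to the partition of $[n]\setminus J$ induced by equal positive labels. Each term is an integral of $\phi$ against $\eta^{\otimes J}$, multiplied by a probability. By inclusion--exclusion, this probability is a polynomial in $1-\norm\eta$ and $p_2,\dots,p_n$.

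(c) Consider the events $\{V_j\in\T\}$, of probability $\norm\eta$, and $\{V_i=V_j\in\{1,2,\dots\}\}$, of probability $p_2$, for indices $j\le n$ and $i<j\le n$. If none occurs then $x^V=x$, which gives the first bound. If exactly one occurs, then $x^V$ is $x[j\leftarrow V_j]$ or $x[j\leftarrow x_i]$ respectively. Summing these elementary increments of $\phi$ over all the events that occur, and taking expectations, gives $\Op M_\eta\phi+p_2\Op C\phi$. The error comes from the case where two events occur. Two given events occur with probability at most $\max(\norm\eta^2,\norm\eta p_2,p_2^2,p_3)$, and we have $p_2\le s_1$ and $p_3\le s_1p_2$.

(d) Let $x$ be exchangeable and independent of $V$. Distinct families read distinct coordinates of $x$, and by exchangeability it does not matter which ones. Since $V$ is exchangeable, so is $x^V$. Similarly, $x[j\leftarrow x_i]$ and $x[i\leftarrow x_j]$ have the same law, which gives the claim for $\Op C$. The claim for $\Op M_\eta$ is clear.
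\end{proof}

Given characteristics, put
\begin{align}
\psi(u)&=-q+ibu-\frac{\sigma^2u^2}2+\int\big(e^{iuy}-1-iu\chi(y)\big)N(dr),\label{eq:psi}\\
\Op L_u&=\psi(u)I+c\,\Op C+\Op M_\theta+\int e^{iuy}(\Op S_r-I)\,N(dr).\label{eq:L}
\end{align}
By Lemma \ref{le:S}, $\Op L_u$ is a bounded operator on each $C(\T^n)$, with norm $O(1+u^2)$. The same lemma shows that \eqref{eq:G} defines a bounded function whenever $h,h',h''$ are bounded, and that
\begin{equation}\label{eq:GL}
\Op GF_\phi^u=F^u_{\Op L_u\phi}.
\end{equation}

\subsection{Coalescents with freezing}

The \emph{dual process} $(\xi'_t,\Pi_t)_{t\ge0}$ takes values in the product of $\R$ and the marked partitions of $[n]$. It starts from $0$ and the unmarked singletons. Marked blocks are frozen, in the terminology of \cite{DGP}, and never change. The dynamics are as follows.
\begin{itemize}
\item Each pair of unmarked blocks merges at rate $c$.
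\item Each unmarked block receives the mark $a$ at rate $\theta(da)$.
\item At each point $(t,r)$ of a Poisson measure with intensity $dt\,N(dr)$, the unmarked blocks draw independent labels as above. A block whose label lies in $\T$ is marked with it. Blocks with the same positive label merge.
\item The L\'evy process $\xi'$ is built from the jumps $y$ of the same Poisson measure and from an independent Brownian motion. Its exponent is $\psi+q$.
\end{itemize}
The pair is killed at an independent exponential time of rate $q$. We write $\hat\E$ for its expectation, with the convention that functions vanish after killing. If $q=0$, $\theta=0$ and $\eta=0$ holds $N$-a.e., then $\Pi$ is the $\Xi$-coalescent of \cite{Schweinsberg} restricted to $[n]$, with $\Xi$ as in \eqref{eq:Xi}.

\section{The Lamperti transformation for lumpable populations}\label{sec:lamperti}

\subsection{Lumpable kernels}

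Let $\mathcal D\subset\PM$ contain all finitely supported probability measures. A family $K(\rho,\cdot)$, $\rho\in\mathcal D$, of sub-probability measures on $\R\times\PM$ is \emph{lumpable} if, for each finite Borel partition $\A$, the image of $K(\rho,\cdot)$ under $(y,\rho')\mapsto(y,\rho'(\A))$ depends only on $\rho(\A)$. For a measure $Q$ on $\Ev$ put
\[
K_Q(\rho,f)=\int Q(dr)\,\E[f(y,\Theta_r\rho)].
\]
For sub-probability measures $Q$, the kernel $K_Q$ is clearly lumpable. By Lemma \ref{le:S}(a,b), the map $(Q,\rho)\mapsto K_Q(\rho,\cdot)$ is weakly continuous.

\begin{theorem}[Lumpable kernels]\label{th:kernel}
If $K$ is lumpable, there is a unique sub-probability measure $Q$ on $\Ev$ such that $K=K_Q$ on $\mathcal D$.
\end{theorem}

The idea is to observe the event by starting from many rare types. Fix pairwise disjoint sets $B_m\subset\T$ with $\#B_m=m$, and let $\lambda_m$ be the uniform law on $B_m$. Define
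\[
\Psi_m(y,\rho')=\Big(y,\ \rho'|_{\T\setminus B_m},\ \big(\rho'(\{a\})\big)^\downarrow_{a\in B_m}\Big)\in\Ev,
\]
where $\downarrow$ denotes decreasing rearrangement, completed by zeros. Since the $B_m$ are disjoint, $\eta(B_m)\to0$ for every finite measure $\eta$.

\begin{lemma}\label{le:recover}
For each $r$, $\Psi_m(y,\Theta_r\lambda_m)\to r$ in probability. If $\norm\eta\le\varepsilon$ and $m\ge1/\varepsilon$, then the probability that $\Theta_r\lambda_m$ has an atom larger than $4\varepsilon$ in $B_m$ is at most $p_2/\varepsilon^2$.
\end{lemma}

\begin{proof}
The restriction of $\Theta_r\lambda_m$ to $\T\setminus B_m$ is that of $\eta$, and it converges to $\eta$. The mass at $a\in B_m$ is $\eta(\{a\})+s_0/m+D^0_a$, where $D^l_a=\sum_{i>l}s_i1_{\{U_i=a\}}$. We have $\E D_a^l\le1/m$ and $\sum_a\operatorname{Var}D_a^l\le\sum_{i>l}s_i^2$. Therefore
\[
\P\Big(\max_aD_a^l>\frac1m+\varepsilon\Big)\le\varepsilon^{-2}\sum_{i>l}s_i^2 .
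\]
Taking $l=0$ gives the second claim. For fixed $l$, the points $U_1,\dots,U_l$ are distinct with probability tending to one. Rearrangement is a contraction for the supremum norm, so letting $m\to\infty$ and then $l\to\infty$ gives the first claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:kernel}]
Let $Q_m$ be the image of $K(\lambda_m,\cdot)$ under $\Psi_m$. If $K=K_Q$, then $Q_m\to Q$ by Lemma \ref{le:recover}. This proves uniqueness.

For existence, the trivial partition shows that the $y$-marginal of $K(\rho,\cdot)$ does not depend on $\rho$. We may thus assume that $K$ consists of probability measures, and we write $\E_\rho$ for integration against $K(\rho,\cdot)$.

\smallskip\noindent{\bf Step 1: First moments.}
By lumpability, $\E_\rho[\rho'(\{a\})]=g_a(\rho(\{a\}))$ for some $g_a:[0,1]\to[0,1]$. Take $a\ne a'$ and $x+x'\le1$. Put masses $x$ and $x'$ at $a$ and $a'$, and the remaining mass at a third point. Lumping $a$ with $a'$ shows that $g_a(x)+g_{a'}(x')$ depends only on $x+x'$. Hence $g=g_a-g_a(0)$ does not depend on $a$ and is additive. It is bounded, so $g(x)=g(1)x\le x$. For finite $B$ put $\iota(B)=\sum_{a\in B}g_a(0)$. Then
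\begin{equation}\label{eq:first}
\E_\rho[\rho'(B)]\le\iota(B)+\rho(B).
\end{equation}
For $a\notin B$ we have $\iota(B)=\E_{\delta_a}[\rho'(B)]\le1$. It follows that $\sum_m\iota(B_m)\le1$, so $\iota(B_m)\to0$.

\smallskip\noindent{\bf Step 2: Continuity on the simplex.}
Fix $\A=(A_1,\dots,A_k)$ and points $a_i\in A_i$. Let $f(y,x)$ be bounded and measurable, and $1$-Lipschitz in $x$ for the $\ell^1$ norm on the simplex. Put $\varkappa_\A(x)=\E_\rho[f(y,\rho'(\A))]$, for any $\rho\in\mathcal D$ with $\rho(\A)=x$.

Let $B$ be a finite set avoiding the $a_i$. For $\ell:B\to[k]$, let $\A^\ell$ be obtained from $\A$ by moving each $a\in B$ to the class $\ell(a)$. Two such partitions give vectors $\rho'(\cdot)$ at $\ell^1$ distance at most $2\rho'(B)$. Starting from $\sum_ix_i\delta_{a_i}$ and using \eqref{eq:first}, we get
\begin{equation}\label{eq:move}
|\varkappa_{\A^\ell}(x)-\varkappa_\A(x)|\le2\iota(B).
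\end{equation}
Given $x$ and $x'$, choose a coupling $(\omega_{ij})$ of them with off-diagonal mass $\frac12\norm{x-x'}_1$. For $m$ large, choose $B=\{a_{ij}:i\ne j\}\subset B_m$, made of distinct points. Put
\[
\rho=\sum_i\omega_{ii}\delta_{a_i}+\sum_{i\ne j}\omega_{ij}\delta_{a_{ij}},\qquad\ell(a_{ij})=i,\qquad\ell'(a_{ij})=j .
\]
Then $\rho(\A^\ell)=x$ and $\rho(\A^{\ell'})=x'$. By \eqref{eq:first},
\[
|\varkappa_{\A^\ell}(x)-\varkappa_{\A^{\ell'}}(x')|\le2\iota(B)+\norm{x-x'}_1 .
\]
Combining this with \eqref{eq:move} and letting $m\to\infty$ gives
\begin{equation}\label{eq:lip}
|\varkappa_\A(x)-\varkappa_\A(x')|\le\norm{x-x'}_1 .
\end{equation}

\smallskip\noindent{\bf Step 3: Random colouring.}
Fix $\rho\in\mathcal D$, put $x=\rho(\A)$, and take $m$ so large that $B_m$ avoids the $a_i$. Let $(U_a)_{a\in B_m}$ be i.i.d.\ with law $\rho$, and let $\ell(a)$ be the class of $U_a$. By the definition of $Q_m$, the measure $K_{Q_m}(\rho,\cdot)$ is the law of
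\[
\Big(y,\ \rho'|_{\T\setminus B_m}+\sum_{a\in B_m}\rho'(\{a\})\delta_{U_a}\Big),
\]
where $(y,\rho')$ has law $K(\lambda_m,\cdot)$ and is independent of the $U_a$. Evaluated on $\A$, the second coordinate equals $\rho'(\A^\ell)$. So the integral of $f(y,\rho'(\A))$ against $K_{Q_m}(\rho,\cdot)$ is $\E[\varkappa_{\A^\ell}(\lambda_m(\A^\ell))]$. The vector $\lambda_m(\A^\ell)$ is the empirical law of $m$ independent samples from $x$. By \eqref{eq:move} and \eqref{eq:lip},
\[
\big|\E[\varkappa_{\A^\ell}(\lambda_m(\A^\ell))]-\varkappa_\A(x)\big|\le2\iota(B_m)+\sqrt{k/m}\longrightarrow0 .
\]
Hence $K_{Q_m}(\rho,f)\to K(\rho,f)$ for $f(y,\rho')=e^{iuy}\prod_{j\le n}\mint{\phi_j}{\rho'}$ with simple functions $\phi_j$. By uniform approximation, the same holds for continuous $\phi_j$.

The $Q_m$ have a common $y$-marginal, so a subsequence converges weakly to some $Q$, chosen independently of $\rho$. By continuity, $K_Q(\rho,f)=K(\rho,f)$ for these functions $f$. They determine measures, so $K=K_Q$.
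\end{proof}

\begin{corollary}\label{cor:closed}
Suppose that $K_{Q_l}(\rho,\cdot)\to K(\rho,\cdot)$ weakly for every $\rho\in\PM$. Then $Q_l$ converges weakly to some $Q$, and $K=K_Q$.
\end{corollary}

\begin{proof}
The $y$-marginals converge, so $(Q_l)$ is tight. Every limit point $Q$ satisfies $K_Q=K$, and there is only one such $Q$.
\end{proof}

\subsection{The time change}

For a Borel set $A$, the path $t\mapsto\mu_t(A)$ is not a priori right-continuous. Passing from fixed to random times therefore requires an argument.

\begin{lemma}\label{le:random}
Let $\mu$ be a lumpable population and let $z\in\R$. Let $H\in[0,\infty]$ be a measurable function of the path of the size. Then the kernel
\[
K(\rho,\cdot)=\P_{e^z\rho}\big((\log\norm{\mu_H},\mu_H/\norm{\mu_H})\in\cdot\,,\ H<\tau\big)
\]
is of the form $K_Q$.
\end{lemma}

\begin{proof}
By the Markov property, the law of $(\mu_t(\A))_{t\text{ dyadic}}$ depends only on $\mu_0(\A)$. These variables determine the path of the size. So the kernel associated with $H_l=2^{-l}\lceil2^lH\rceil$ is lumpable, and Theorem \ref{th:kernel} applies to it. By right-continuity these kernels converge weakly to $K$. Corollary \ref{cor:closed} concludes the proof.
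\end{proof}

\begin{theorem}[Lamperti time change]\label{th:timechange}
Let $\alpha,\beta\in\R$. Every lumpable $\alpha$-SS population is strong Markov. The map $\TC_\beta$ is a bijection from the lumpable $\alpha$-SS populations onto the lumpable $(\alpha+\beta)$-SS populations, with inverse $\TC_{-\beta}$.
\end{theorem}

\begin{proof}
Let $F\in C_b(E)$ and $\lambda>0$. By self-similarity, the resolvent is
\[
U^\lambda F(e^z\rho)=e^{\alpha z}\int_0^\infty\exp(-\lambda e^{\alpha z}t)\,\E_\rho[F(e^z\mu_t)]\,dt .
\]
By Theorem \ref{th:kernel}, the law of $\mu_t$ under $\P_\rho$ is weakly continuous in $\rho$. So the integrand is continuous in $(z,\rho)$, and $U^\lambda F$ is continuous on $E$ by dominated convergence. Thus $t\mapsto U^\lambda F(\mu_t)$ is right-continuous. For a right-continuous Markov process, this property for all $F$ and $\lambda$ implies the strong Markov property in the right-continuous filtration \cite[Theorem I.8.11]{BG}.

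The next part is Lamperti's argument, as in \cite{Lamperti,ACGZ,SW}. The clock in \eqref{eq:TC} is finite, continuous and strictly increasing on $[0,\tau)$. Hence $\TC_\beta\mu$ has paths of the required kind, and $\TC_{-\beta}\TC_\beta\mu=\mu$. Each $\gamma_t$ is a stopping time, and the path of $\TC_\beta\mu$ after $t$ is $\TC_\beta$ applied to the path of $\mu$ after $\gamma_t$. So $\TC_\beta\mu$ is Markov. A change of variables shows that $\TC_\beta$ maps $(a\mu_{a^{-\alpha}t})_t$ to $(a(\TC_\beta\mu)_{a^{-\alpha-\beta}t})_t$, which gives the index.

Finally, $\TC_\beta\mu$ is lumpable by Lemma \ref{le:random} with $H=\gamma_t$.
\end{proof}

\section{Main results for self-similar populations}\label{sec:results}

\subsection{Construction and duality theorems}

\begin{theorem}[Construction]\label{th:construction}
For any characteristics, the martingale problem for $(\Op G,D)$ is well posed. Its solution $\nu_t=e^{\xi_t}\rho_t$ is a lumpable SMH population, and its semigroup is Feller and satisfies
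\begin{equation}\label{eq:semigroup}
P_tF_\phi^u=F^u_{\exp(t\Op L_u)\phi}.
\end{equation}
It can be constructed together with a lookdown particle system $(X_j(t))_{j\ge1}$ such that, almost surely,
\begin{equation}\label{eq:empirical}
\rho_t=\lim_{m\to\infty}\frac1m\sum_{j\le m}\delta_{X_j(t)}\qquad\text{for all }t<\tau .
\end{equation}
For fixed $t$, given $(\nu_v)_{v\le t}$ and $t<\tau$, the $X_j(t)$ are i.i.d.\ with law $\rho_t$.
\end{theorem}

Since \eqref{eq:empirical} holds at all times simultaneously, the particles $X_j(\gamma_t)$ give a lookdown construction of $\mu=\TC_\alpha\nu$.

To state the duality in the time scale of $\mu$, fix $z\in\R$ and put $\hat\xi_v=z-\xi'_v$. Let $(\hat Z_t,\hat\Pi_t)$ be the process $(\hat\xi_v,\Pi_v)$ time-changed by the inverse of $\int_0^ve^{\alpha\hat\xi_{v'}}dv'$. We write $\hat\E_z$ for its expectation. Thus $e^{\hat Z}$ is a positive $\alpha$-SS process, and the coalescent runs at speed $e^{-\alpha\hat Z}$.

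\begin{theorem}[Duality]\label{th:duality}
\begin{enumerate}
\item[(a)] Fix $t$ and condition on $t<\tau$. Read backwards from $t$ the increments $\xi_t-\xi_{(t-v)-}$ and the ancestral marked partition of the first $n$ particles. This pair has the law of the unkilled dual process on $[0,t]$. Moreover, for bounded Borel $h$ and $\phi$,
\begin{equation}\label{eq:dual1}
\E_{e^z\rho}[F_{h,\phi}(\nu_t)]=\hat\E\big[h(z+\xi'_t)\,\phi_{\Pi_t}(\rho)\big].
\end{equation}
\item[(b)] Let $\mu=\TC_\alpha\nu$. For all $t\ge0$, $\rho\in\PM$, $f,h\in C_c(\R)$ and $\phi\in C(\T^n)$,
\begin{equation}\label{eq:dual2}
\int_\R f(z)\,\E_{e^z\rho}[F_{h,\phi}(\mu_t)]\,e^{\alpha z}dz=\int_\R h(z)\,\hat\E_z\big[f(\hat Z_t)\,\phi_{\hat\Pi_t}(\rho)\big]\,e^{\alpha z}dz .
\end{equation}
\end{enumerate}
\end{theorem}

For the family \eqref{eq:SW}, formula \eqref{eq:dual1} is the duality of \cite{SW}. For $\phi\equiv1$, formula \eqref{eq:dual2} is the duality of Bertoin and Yor \cite{BY} for positive self-similar Markov processes.

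\subsection{The classification and its consequences}

\begin{theorem}[Identification]\label{th:identification}
Every lumpable SMH population satisfies \eqref{eq:semigroup} for exactly one tuple of characteristics.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{th:main}]
Assume (i). By Theorem \ref{th:kernel}, the law of $(\log\norm{\mu_t},\mu_t/\norm{\mu_t})$ under $\P_{e^z\rho}$ is $K_Q(\rho,\cdot)$, with $Q$ depending on $z$ and $t$. Draw $r$ from $Q$, and then labels $V_1,\dots,V_n$. Group the indices with equal positive labels, and leave the other indices as singletons, marked by $V_j$ when $V_j\in\T$. Lemma \ref{le:S}(a) gives \eqref{eq:blind}, so (ii) holds.

Assume (ii), and take $\phi$ to be a product of indicators of classes of $\A$. Then $\phi_\pi(\rho)$ depends on $\rho$ only through $\rho(\A)$. The resulting moments determine the law of $\mu_t(\A)$, so (i) holds.

By Theorems \ref{th:construction} and \ref{th:identification}, characteristics are in bijection with lumpable SMH populations. By Theorem \ref{th:timechange}, $\TC_\alpha$ maps these bijectively onto the lumpable $\alpha$-SS populations. This proves the remaining assertions.
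\end{proof}

A population is \emph{invariant under relabelling} if its transition kernels commute with the push-forward by every Borel bijection of $\T$.

\begin{corollary}\label{cor:neutral}
For an $\alpha$-SS population the following are equivalent.
\begin{enumerate}
\item[(a)] It is invariant under relabelling, and $\rho\mapsto\E_\rho[F(\mu_t)]$ is continuous on $\PM$ for all $t$ and all $F\in C_c(E)$.
\item[(b)] It is one of the populations of Theorem \ref{th:main}, with $\theta=0$ and $\eta=0$ $N$-a.e.
\end{enumerate}
\end{corollary}

\begin{proof}
Assume (a). Let $K(\rho,\cdot)$ be the law of $(\log\norm{\mu_t},\mu_t/\norm{\mu_t})$ under $\P_\rho$. Take $\rho=\sum_{i\le k}x_i\delta_{a_i}$, with distinct $a_i$ and $x_i>0$. The mean of $\rho'$, restricted to $\T'=\T\setminus\{a_1,\dots,a_k\}$, is a finite measure invariant under the Borel bijections of $\T'$. Since $\T'$ is Borel isomorphic to a product $\mathbb Z\times\T''$, this measure vanishes. So $\rho'$ is carried by the $a_i$. By invariance, the law of $(y,\rho'(\{a_1\}),\dots,\rho'(\{a_k\}))$ depends on $x$ but not on the points $a_i$.

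Choose for $a_i$ an accumulation point of $\T$, and let $a_j\to a_i$. Continuity shows that adding the coordinates $i$ and $j$ in this law gives the corresponding law for $k-1$ points, started from the merged vector. By iteration, $K$ is lumpable on finitely supported measures. Theorem \ref{th:kernel} gives $K=K_Q$ there, and hence on $\PM$ by continuity. By scaling, the population is lumpable.

Started from $\delta_a$, the processes $\mu$ and $\nu$ remain multiples of $\delta_a$. For $n=1$ we have $\Op L_0=-qI+\Op M_{\bar\theta}$ with $\bar\theta=\theta+\int\eta\,N(dr)$. So \eqref{eq:semigroup} forces $\Op M_{\bar\theta}=0$, that is, $\bar\theta=0$.

Assume (b). By \eqref{eq:semigroup} with $n=1$, a population started from $\delta_a$ remains a multiple of $\delta_a$, for every $a$. So the measures $Q$ describing its transition kernels are carried by $\{\eta=0\}$. Such kernels $K_Q$ are continuous and commute with all Borel maps.
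\end{proof}

\begin{remark}
The family \eqref{eq:SW} is the case $\alpha\ge0$, $q=0$, $\theta=0$ and $c=\sigma^2$, where $N$ is the image of $\zeta^{-2}\Lambda(d\zeta)$ under $\zeta\mapsto(-\log(1-\zeta),0,(\zeta,0,\dots))$ and
\[
b=\kappa-\frac{\sigma^2}2+\int\big(\chi(y)-y1_{\{y<\log2\}}\big)N(dr).
\]
In general $c$ and $\sigma$ are unrelated. Taking $N$ to be the sum of a measure on $\{\eta=0,s=0\}$ and a measure on $\{y=0,\eta=0\}$ pairs any L\'evy process with any $\Xi$. Theorem \ref{th:main} also covers the stable branching processes with $\beta<1$, whose index $\beta-1$ is negative.
\end{remark}

\begin{remark}\label{rem:conj}
Two extensions are conjectured at the end of Section 7 of \cite{SW}. The first adds jumps $\nu\to e^y\nu$ with $y<0$, governed by a L\'evy measure. These are the events $(y,0,0)$, so this extension holds, with the usual compensation of small jumps.

The second allows jumps $\nu\to\nu+\norm\nu\sum_i\frac{\zeta_i}{1-|\zeta|}\delta_{U_i}$, where $|\zeta|=\sum_i\zeta_i<1$. Their intensity $J(d\zeta)$ is required to satisfy $\int\sum_i\zeta_i^2\,J(d\zeta)<\infty$. These are the events $(-\log(1-|\zeta|),0,\zeta^\downarrow)$, for which $w$ is comparable to $|\zeta|^2$. Hence the process exists if and only if
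\[
\int|\zeta|^2J(d\zeta)<\infty .
\]
Necessity holds because the L\'evy measure of $\xi$ must integrate $1\wedge y^2$. This condition is strictly stronger than the proposed one. For example, let $J=\sum_l\delta_{\zeta^{(l)}}$, where $\zeta^{(l)}$ has $2^l$ coordinates equal to $2^{-l-1}$. Then $\int\sum_i\zeta_i^2\,dJ<\infty$, but the size would double at an infinite rate.
\end{remark}

The next result shows that the hypotheses of Theorem \ref{th:main} are sharp.

\begin{proposition}\label{prop:sharp}
Let $k\ge1$ and $\alpha\in\R$, and let $\T$ be a compact metric space with at least $k+1$ points. There is a pure-jump $\alpha$-SS population, invariant under relabelling, that satisfies the lumpability condition for all partitions with at most $k$ classes but does not satisfy Theorem \ref{th:main}(iii). If $\#\T=k+1$, this population is lumpable.
\end{proposition}

\begin{proof}
Let $\Delta=\{s\in(0,1)^{k+1}:\sum_is_i=1\}$, with its uniform law $ds$. Take a nonzero symmetric real function $\varphi\in C_c^\infty(\Delta)$ and put $g=\prod_{i<j}(\partial_i-\partial_j)^2\varphi$. Then $g$ is symmetric, and its Fourier transform shows that it is nonzero. Its integral along each line parallel to $e_i-e_j$ vanishes. Rescale $\varphi$ so that $|g|\le1$.

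Keep the size constant. At rate $\norm\mu^{-\alpha}$, let the frequencies jump from $\rho$ to $\sum_{i\le k+1}s_i\delta_{U_i}$. Here the $U_i$ are i.i.d.\ with law $\rho$, and $s$ is independent of them with density $1+\max_a\rho(\{a\})\,g(s)$. This population is $\alpha$-SS and invariant under relabelling.

If $\A$ has at most $k$ classes, two parents $U_i,U_j$ lie in the same class. The lumped vector is then constant in the direction $e_i-e_j$, so $g$ does not affect its law. This proves the lumpability condition for $\A$. If $\#\T=k+1$, the only other partition is the one into points, for which the condition is void.

Choose a symmetric polynomial $P$ with $\int Pg\,ds\ne0$, and start from $\rho=\sum_{i\le k+1}x_i\delta_{a_i}$, with distinct $a_i$. The derivative at $t=0$ of $\E_\rho[P(\mu_t(\{a_1\}),\dots,\mu_t(\{a_{k+1}\}))]$ is a polynomial in $x$ plus
\[
(k+1)!\,\Big(\max_ix_i\Big)\prod_ix_i\int Pg\,ds .
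\]
So it is not a polynomial. Since the size is constantly $1$, the time change is trivial. Under (iii), this derivative would be a polynomial by \eqref{eq:GL}.
\end{proof}

\section{Construction and Feller property of the SMH process}\label{sec:construction}

We take $q=0$. The general case follows by killing at an independent exponential time of rate $q$, which multiplies the semigroup by $e^{-qt}$. The \emph{noise} consists of the following independent objects:
\begin{itemize}
\item a Poisson measure of points $(t,r,V)$ with intensity $dt\,N(dr)\,\P_r(dV)$;
\item for each pair $i<j$, a Poisson process of arrows with rate $c$;
\item for each $j$, a Poisson measure of mutations $(t,a)$ with intensity $dt\,\theta(da)$;
\item a Brownian motion.
\end{itemize}
Fix an initial state $e^z\rho$. Let $\xi$ be the L\'evy process with exponent $\psi$, started at $z$, obtained by the L\'evy--It\^o construction from the Brownian motion and the jumps $y$. Let the $X_j(0)$ be i.i.d.\ with law $\rho$, independent of the noise. At a point $(t,r,V)$, set $X(t)=X(t-)^V$. At an arrow for $i<j$, level $j$ copies level $i$. At a mutation $(t,a)$ on level $j$, that level takes the type $a$.

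Call a point $(t,r,V)$ \emph{$n$-active} if one of $V_1,\dots,V_n$ lies in $\T$, or two of them are the same positive integer. Arrows and mutations are $n$-active when $j\le n$. Only $n$-active points affect $X^{[n]}=(X_1,\dots,X_n)$, and their total rate is at most
\begin{equation}\label{eq:rate}
n\Big(\norm\theta+\int\norm\eta\,dN\Big)+\binom n2\Big(c+\int p_2\,dN\Big)=O(n^2).
\end{equation}
No level ever reads a higher one. So the processes $X^{[n]}$ are well defined, consistent and c\`adl\`ag.

\begin{lemma}\label{le:FK}
For $x\in\T^n$ and $\phi\in C(\T^n)$, the system started from $X^{[n]}(0)=x$ satisfies
\[
\E\big[e^{iu(\xi_t-z)}\phi(X^{[n]}(t))\big]=\exp(t\Op L_u)\phi(x).
\]
\end{lemma}

\begin{proof}
Let $\pi_n(r)$ be the $\P_r$-probability of being $n$-active. Remove from $\xi$ the jumps made at $n$-active points. What remains is a L\'evy process independent of these points, with exponent
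\[
\tilde\psi(u)=\psi(u)-\int(e^{iuy}-1)\pi_n(r)N(dr).
\]
Summing over the number of $n$-active points in $[0,t]$ shows that the expectation is $e^{tL}\phi(x)$, where
\[
L\phi(x)=\tilde\psi(u)\phi(x)+c\,\Op C\phi(x)+\Op M_\theta\phi(x)+\int N(dr)\,\E_r\big[e^{iuy}\phi(x^V)-\phi(x);\ n\text{-active}\big].
\]
Since $x^V=x$ at points that are not $n$-active, $L=\Op L_u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:construction}]
{\bf Step 1: Exchangeability and the Markov property.}
By Lemma \ref{le:S}(d), the adjoint of $\exp(t\Op L_u)$ preserves symmetric measures. By Lemma \ref{le:FK}, the complex measure $\E[e^{iu\xi_t};X^{[n]}(t)\in\cdot\,]$ is therefore symmetric for all $u$ and $n$. So $X(t)$ is exchangeable given $\xi_t$. By de Finetti's theorem, it has a limiting empirical measure $\tilde\rho_t$, and it is i.i.d.\ with law $\tilde\rho_t$ given $(\xi_t,\tilde\rho_t)$. Let $P_t(e^z\rho,\cdot)$ be the law of $\tilde\nu_t=e^{\xi_t}\tilde\rho_t$. Lemma \ref{le:FK} gives \eqref{eq:semigroup}, so $(P_t)$ is a semigroup.

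Let $t_1<t_2<\cdots$. Suppose that, given $\tilde\nu_{t_1},\dots,\tilde\nu_{t_k}$, the sequence $X(t_k)$ is i.i.d.\ with law $\tilde\rho_{t_k}$. The noise after $t_k$ is independent of the past. So, under this conditioning, the system restarts at $t_k$ as a copy of the system started from $\tilde\nu_{t_k}$. Hence $\tilde\nu_{t_{k+1}}$ has conditional law $P_{t_{k+1}-t_k}(\tilde\nu_{t_k},\cdot)$, and the supposition holds for $k+1$. By induction $\tilde\nu$ is Markov, and $X(t)$ is i.i.d.\ with law $\tilde\rho_t$ given $(\tilde\nu_v)_{v\le t}$.

\smallskip\noindent{\bf Step 2: Feller property and martingale problem.}
The law of $\xi_t-z$ does not depend on the initial state. Together with \eqref{eq:semigroup}, this shows that $P_t(\nu,\cdot)$ is weakly continuous in $(t,\nu)$, and that $P_t$ preserves $C_0(E)$. So $(P_t)$ is Feller, and $\tilde\nu$ has a c\`adl\`ag modification $\nu_t=e^{\xi_t}\rho_t$. This modification stays in $E$, because $\xi$ is real-valued and c\`adl\`ag.

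By \eqref{eq:GL} and \eqref{eq:semigroup}, $\nu$ solves the martingale problem for the functions $F_\phi^u$. Since $\norm{\Op L_u}=O(1+u^2)$, Fourier inversion extends this to $D$.

Conversely, take any solution for $(\Op G,D)$. Approximate $e^{iuz}$ by $e^{iuz}h(z/R)$, where $h\in C_c^\infty(\R)$ equals $1$ near $0$, and let $R\to\infty$. Both $F$ and $\Op GF$ converge boundedly and pointwise. Hence
\[
\E[F_\phi^u(\nu_t)]=\E[F^u_\phi(\nu_0)]+\int_0^t\E[F^u_{\Op L_u\phi}(\nu_v)]\,dv .
\]
As $\Op L_u$ is bounded, iterating this identity gives $\E[F_\phi^u(\nu_t)]=\E[F^u_{\exp(t\Op L_u)\phi}(\nu_0)]$. So the one-dimensional laws are unique for every initial law, which implies well-posedness \cite[Theorem 4.4.2]{EK}.

\smallskip\noindent{\bf Step 3: Homogeneity and lumpability.}
Changing $z$ only translates $\xi$, so $\nu$ is SMH. For a partition $\A$, the classes of the $X_j(t)$ are functions of the noise and of the classes of the $X_j(0)$. The latter are i.i.d.\ with law $\rho(\A)$. For fixed $t$, the vector $\rho_t(\A)$ is almost surely the limiting frequency of these classes. So $\nu$ is lumpable.

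\smallskip\noindent{\bf Step 4: All times simultaneously.}
We use a grid argument in the spirit of \cite{DK99}. Fix a real $\phi\in C(\T)$ and put $\phi_m(t)=m^{-1}\sum_{j\le m}\phi(X_j(t))$. By Step 1, Hoeffding's inequality and the Borel--Cantelli lemma,
\[
\max_{t\in m^{-4}\mathbb Z\cap[0,m]}|\phi_m(t)-\mint\phi{\rho_t}|\longrightarrow0\qquad\text{a.s.}
\]
Work in the usual augmentation of the filtration generated by $X(0)$ and the noise. Let $H$ be a bounded stopping time, and let $H_m$ be the first point of $m^{-4}\mathbb Z$ in $[H,\infty)$. By \eqref{eq:rate}, the probability of an $m$-active point in $(H,H+m^{-4}]$ is $O(m^{-2})$. So, almost surely, $\phi_m(H)=\phi_m(H_m)$ for all large $m$. By right-continuity of $\rho$, we get $\phi_m(H)\to\mint\phi{\rho_H}$.

The optional process $\limsup_m|\phi_m(t)-\mint\phi{\rho_t}|$ thus vanishes at every bounded stopping time. By the optional section theorem it vanishes identically, almost surely. A countable dense set of functions $\phi$ gives \eqref{eq:empirical}.
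\end{proof}

\section{Duality}\label{sec:duality}

\begin{proof}[Proof of Theorem \ref{th:duality}]
(a) Killing is independent of everything else, so we may take $q=0$. Follow the levels $1,\dots,n$ backwards from time $t$. When a lineage meets a point at which its level copied another level, it moves to that level. When its level received a type from a label or a mutation, the lineage stops and is marked with this type. Let $\Pi_v$ be the marked partition recording the mergers and marks found by time $t-v$, and put $\xi'_v=\xi_t-\xi_{(t-v)-}$.

The noise reversed on $[0,t]$ has the law of the original noise, and $\xi'$ is the L\'evy process built from it. The unmarked blocks occupy distinct levels in $[n]$, and only the finitely many $n$-active points can move them. Given the times and the events of the $n$-active points $(t',r,V)$, their label vectors $(V_1,\dots,V_n)$ are independent and exchangeable. So the law of the labels received by the blocks does not depend on which levels they occupy. At such a point, two unmarked blocks merge exactly when they receive the same positive label. Also, each pair of occupied levels meets an arrow at rate $c$, and each occupied level meets mutations at rate $\theta$. Hence $(\xi',\Pi)$ is the dual process.

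The unmarked blocks of $\Pi_t$ take their types from distinct coordinates of $X(0)$. Combining this with the last assertion of Theorem \ref{th:construction}, we obtain, for every bounded functional $\Phi$,
\begin{equation}\label{eq:path}
\E\big[\Phi((\xi_v)_{v\le t})\mint\phi{\rho_t^{\otimes n}}\big]=\E\big[\Phi((\xi_v)_{v\le t})\,\phi(X^{[n]}(t))\big]=\E\big[\Phi((\xi_v)_{v\le t})\,\phi_{\Pi_t}(\rho)\big].
\end{equation}
This contains \eqref{eq:dual1}.

(b) Both sides of \eqref{eq:dual2} are bounded and right-continuous in $t$, so it suffices to compare their Laplace transforms. Let $\xi$ be unkilled and started at $0$. By the substitution $v=\gamma_t$ and \eqref{eq:path}, the transform of the left side at $\lambda>0$ is
\[
\int_0^\infty e^{-qv}dv\ \E\int_\R dz\ e^{\alpha z}e^{\alpha(z+\xi_v)}\exp\Big(-\lambda\int_0^ve^{\alpha(z+\xi_{v'})}dv'\Big)f(z)\,h(z+\xi_v)\,\phi_{\Pi_v}(\rho),
\]
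where $(\xi',\Pi)$ is read backwards from $v$. Substitute $z'=z+\xi_v$ and write $\hat\xi=z'-\xi'$. Then $z=\hat\xi_v$, and $z+\xi_{v'}=\hat\xi_{v-v'}$ for almost every $v'$. The expression becomes
\[
\int_0^\infty e^{-qv}dv\ \E\int_\R dz'\ e^{\alpha z'}e^{\alpha\hat\xi_v}\exp\Big(-\lambda\int_0^ve^{\alpha\hat\xi_{v'}}dv'\Big)h(z')\,f(\hat\xi_v)\,\phi_{\Pi_v}(\rho).
\]
By (a), this is the transform of the right side. All integrals converge absolutely, because $f$ and $h$ have compact support.
\end{proof}

\section{Identification of the characteristics}\label{sec:identification}

We now prove Theorem \ref{th:identification}. Let $\nu$ be a lumpable SMH population with semigroup $(P_t)$. By Theorem \ref{th:kernel} and homogeneity, there are sub-probability measures $Q_t$ on $\Ev$ such that
\begin{equation}\label{eq:Rt}
P_tF(e^z\rho)=\int Q_t(dr)\,\E[F(e^{z+y}\Theta_r\rho)].
\end{equation}
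Right-continuity and Corollary \ref{cor:closed} give $Q_t\to\delta_o$ as $t\downarrow0$.

\subsection{Existence}

\noindent{\bf Step 1: The size.}
The $y$-marginals of the $Q_t$ form a weakly continuous convolution semigroup of sub-probability measures. Hence $\int e^{iuy}dQ_t=e^{t\psi_0(u)}$, where $\psi_0$ is the exponent of a killed L\'evy process. Let $\varpi$ be its L\'evy measure. By \cite[Corollary 8.9]{Sato},
\begin{equation}\label{eq:Sato}
\frac1t\int f(y)\,Q_t(dr)\longrightarrow\int f\,d\varpi\qquad(t\downarrow0)
\end{equation}
for every bounded continuous $f$ that vanishes near $0$. Since $1\wedge y^2\le C\int_0^1(1-\cos uy)\,du$, we also have $\int(1\wedge y^2)\,dQ_t=O(t)$.

\smallskip\noindent{\bf Step 2: Two lineages.}
Take a non-constant real $\phi\in C(\T)$, and let $f(e^z\rho)=\mint\phi\rho^2$. We have
\[
\E\mint\phi{\Theta_r\rho}^2=\big(\mint\phi\eta+(1-\norm\eta)\mint\phi\rho\big)^2+p_2\big(\mint{\phi^2}\rho-\mint\phi\rho^2\big).
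\]
So $P_tf-a(t)f$ is an affine function of $\rho$, where
\[
a(t)=\int\big((1-\norm\eta)^2-p_2\big)\,dQ_t\in[0,1].
\]
By \eqref{eq:Rt}, $P_t$ preserves the continuous affine functions of $\rho$, and $f$ is not affine. Hence $a(t+t')=a(t)a(t')$. Also $a(t)\to1$ as $t\downarrow0$, so $a(t)=e^{-a_0t}$ for some finite $a_0$. Since $\norm\eta\le1-(1-\norm\eta)^2$, we get
\[
\int(\norm\eta+p_2)\,dQ_t\le1-a(t)\le a_0t .
\]
Together with Step 1, this gives $\int w\,dQ_t=O(t)$.

\smallskip\noindent{\bf Step 3: Compactness.}
The measures $t^{-1}wQ_t$ are bounded. By \eqref{eq:Sato}, they are tight along any sequence $t\downarrow0$. Choose $t_k\downarrow0$ such that
\[
\frac{wQ_{t_k}}{t_k}\to W,\qquad\frac1{t_k}\int\eta\,dQ_{t_k}\to\bar\theta,\qquad\frac1{t_k}\int p_2\,dQ_{t_k}\to\bar c,
\]
where the first two limits are weak limits. Define
\[
N=\frac Ww\ \text{ on }\Ev\setminus\{o\},\qquad\theta=\bar\theta-\int\eta\,dN,\qquad c=\bar c-\int p_2\,dN .
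\]
Then $\int w\,dN<\infty$. For continuous $\phi\ge0$, the functions $\mint\phi\eta/w$ and $p_2/w$, set to $0$ at $o$, are bounded and lower semicontinuous. So $\theta\ge0$ and $c\ge0$.

By \eqref{eq:Sato}, the $y$-marginal of $N$ on $\{y\ne0\}$ is $\varpi$. The L\'evy--Khintchine formula therefore provides $q,b,\sigma$ for which $\psi_0$ is the function $\psi$ of \eqref{eq:psi}. We have obtained a tuple of characteristics.

\smallskip\noindent{\bf Step 4: Convergence of the operators.}
Fix $u$ and $n$. On $C(\T^n)$ put $\Op R_t=\int e^{iuy}\Op S_r\,Q_t(dr)$. By \eqref{eq:Rt} and Lemma \ref{le:S}(a), $P_tF_\phi^u=F^u_{\Op R_t\phi}$. The operators
\[
\Op L^{(k)}=\frac{\Op R_{t_k}-I}{t_k}=\frac{e^{t_k\psi(u)}-1}{t_k}I+\frac1{t_k}\int e^{iuy}(\Op S_r-I)\,Q_{t_k}(dr)
\]
are uniformly bounded, by Lemma \ref{le:S}(c) and Step 2. For $\phi\in C(\T^n)$, write
\[
e^{iuy}(\Op S_r\phi-\phi)=\Op M_\eta\phi+p_2\Op C\phi+\epsilon(r).
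\]
By Lemma \ref{le:S}(b,c), $\epsilon$ is continuous with values in $C(\T^n)$, and
\[
\norm{\epsilon(r)}\le C_n\norm\phi\big(|e^{iuy}-1|+\norm\eta+s_1\big)w(r).
\]
Thus $\epsilon/w$, set to $0$ at $o$, is bounded and continuous. Consequently $t_k^{-1}\int\epsilon\,dQ_{t_k}\to\int\epsilon\,dN$ in $C(\T^n)$. The map $\eta\mapsto\Op M_\eta\phi$ is linear and continuous, so
\[
\Op L^{(k)}\phi\longrightarrow\psi(u)\phi+\Op M_{\bar\theta}\phi+\bar c\,\Op C\phi+\int\epsilon\,dN=\Op L_u\phi\qquad\text{in }C(\T^n).
\]

\smallskip\noindent{\bf Step 5: The semigroup.}
Fix $t>0$ and let $j_k=\lceil t/t_k\rceil$. The semigroup property gives
\[
P_{j_kt_k}F_\phi^u=F^u_{(I+t_k\Op L^{(k)})^{j_k}\phi}.
\]
The left side converges pointwise to $P_tF_\phi^u$, by right-continuity. The $\Op L^{(k)}$ are uniformly bounded and converge strongly to $\Op L_u$. So the binomial expansion gives $(I+t_k\Op L^{(k)})^{j_k}\phi\to\exp(t\Op L_u)\phi$. The characteristics were chosen independently of $u$, $n$ and $\phi$, and \eqref{eq:semigroup} follows.

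\subsection{Uniqueness}

Suppose that \eqref{eq:semigroup} holds for some characteristics. Differentiating at $t=0$ shows that the semigroup determines $\Op G$ on the algebra $\mathcal F$ spanned by the functions $F_\phi^u$.

Fix $\rho\in\PM$, and let $F_0\in\mathcal F$ vanish at $\rho$. The first line of \eqref{eq:G} and the compensating terms are differential operators of order at most two in $(z,\rho)$. Indeed, $\Op M_\theta$ acts as the derivative in the direction $\theta-\norm\theta\rho$, and $\Op C$ acts as
\[
\frac12\iint\big(\rho(da)\delta_a(da')-\rho(da)\rho(da')\big)\,\partial_a\partial_{a'},
\]
where $\partial_a$ is the derivative in the direction $\delta_a$. Identifying $(y,\rho')$ with $e^y\rho'$, we therefore have
\[
\Op G(|F_0|^4F)(\rho)=K_N(\rho,|F_0|^4F),\qquad F\in\mathcal F .
\]
So the finite measure $|F_0|^4K_N(\rho,\cdot)$ is determined. There are countably many such functions $F_0$ whose only common zero is $\rho$. Hence $K_N(\rho,\cdot)$ is determined off the point $(0,\rho)$.

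Let $f\in C_b(\Ev)$ vanish on $\{|y|\le\varepsilon,\ \norm\eta\le\varepsilon,\ s_1\le4\varepsilon\}$. For $m\ge1/\varepsilon$, the function $f\circ\Psi_m$ vanishes at $(0,\lambda_m)$, so $K_N(\lambda_m,f\circ\Psi_m)$ is determined. By Lemma \ref{le:recover}, $\E[f(\Psi_m(y,\Theta_r\lambda_m))]$ converges to $f(r)$, and it is bounded by a constant multiple of $w(r)$. Dominated convergence gives
\[
\int f\,dN=\lim_{m\to\infty}K_N(\lambda_m,f\circ\Psi_m).
\]
So $N$ is determined. Taking $\phi\equiv1$ in \eqref{eq:GL} then determines $\psi$, and hence $q$, $b$ and $\sigma$. Taking $n=1$ determines $\theta$, and taking $n=2$ determines $c$. This completes the proof of Theorem \ref{th:identification}.\qed

\end{document}
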